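\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of anti-concentration from zero-free regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the probability generating function of a random variable $X$ is a polynomial of degree $n$ whose zeros lie in the region $|\arg \zeta| \geq \delta$, $R^{-1} \leq |\zeta| \leq R$. Michelen and Sahasrabudhe proved that $\Var(X) \geq cR^{-2\pi/\delta}n$. We give a short proof that needs only Descartes' rule of signs and one contour integral. It yields the stronger inequality
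\[ \Var(X) \geq \tfrac14 R^{-\pi/\delta} n, \]
and so removes the factor of $2$ that separated their exponent from the one in their example.
\end{abstract}

\section{Introduction}

Lower bounds on fluctuations usually exploit some independence in the way a random variable is built. Michelen and Sahasrabudhe \cite{MS} found a bound that asks for no such structure, only for information about the zeros of one polynomial. For a random variable $X \in \{0,\ldots,n\}$, put $p_j = \PP(X=j)$ and write
\[ f_X(z) := \sum_{j=0}^n p_j z^j \]
for its probability generating function. Their main theorem \cite[Theorem~2]{MS} states that if $p_0p_n>0$, and the zeros of $f_X$ avoid the sector $|\arg z|<\delta$ and lie in the annulus $R^{-1} \leq |z| \leq R$, then
\begin{equation}\label{eq:MS}
\Var(X) \geq cR^{-2\pi/\delta}n
\end{equation}
for an absolute constant $c>0$. Their proof, the only previous one we know of, combines cumulant estimates from \cite{clt2} with Brownian motion, a truncated Mellin transform and Obrechkoff's theorem on the arguments of zeros.

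In this paper we give a proof that uses none of these tools, and which also halves the exponent.

\begin{theorem}\label{thm:main}
Let $\delta>0$ and $R \geq 1$. Suppose that the random variable $X \in \{0,\ldots,n\}$ has $p_0p_n>0$, and that $|\arg \zeta| \geq \delta$ and $R^{-1} \leq |\zeta| \leq R$ for every zero $\zeta$ of $f_X$. Then
\[ \Var(X) \geq \tfrac14 R^{-\pi/\delta} n. \]
If $R \geq 2$, then also $\Var(X) \geq \frac{3\pi}{10}\,\delta^{-1}R^{-\pi/\delta}n$.
\end{theorem}

Both bounds come from a single inequality, stated in Section~\ref{sec:proof}. There we also recover the refinement of \eqref{eq:MS} given in \cite[Section~7]{MS}.

\subsection{A corollary of Theorem~\ref{thm:main}}

Write $\sigma^2 = \Var(X)$, and let
\[ d(X) := \sup_{t \in \R} \big| \PP\big(X - \mathbb{E}X \leq t\sigma\big) - \PP(Z \leq t) \big|, \]
where $Z$ is a standard Gaussian. By \cite[Theorem~1.4]{clt2}, if $\sigma>0$ and $f_X$ has no zero with $|\arg \zeta|<\delta$, then $d(X) \leq C/(\delta\sigma)$ for an absolute constant $C$. Every atom of $X$ has mass at most $2d(X)$. Inserting Theorem~\ref{thm:main}, just as \eqref{eq:MS} is inserted in \cite{MS}, therefore improves the central limit theorem and the Littlewood--Offord type bound of that paper.

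\begin{corollary}\label{cor:LO}
Under the hypotheses of Theorem~\ref{thm:main}, with $n \geq 1$, both $d(X)$ and $\max_y \PP(X=y)$ are at most
\[ C\delta^{-1}R^{\pi/(2\delta)}n^{-1/2}, \]
where $C$ is an absolute constant. If $R \geq 2$, then $\delta^{-1}$ may be replaced by $\delta^{-1/2}$.
\end{corollary}

The theorem from \cite{clt2} is used only for this corollary.

\subsection{Polynomials with a zero-free sector}\label{subsec:earlier}

The plan of bounding the variance through a positive harmonic function on a sector is that of \cite{MS}. There, following \cite{clt2}, the non-negativity of the $p_j$ is used in the form $|f_X(z)| \leq f_X(|z|)$, to show that $|f_X(te^{i\theta})|$ decreases in $\theta$ for $0 \leq \theta \leq \delta/2$. Eremenko and Fryntov \cite{EF} used the same monotonicity to shorten the proof of the central limit theorem quoted above. They work directly with the angular derivative of $\log|f_X|$, as we shall.

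More is known from work on the Gauss--Lucas theorem. If a polynomial with non-negative coefficients has no zeros in the sector $|\arg z|<\delta$, then its argument increases along \emph{every} ray of angle $\theta \in (0,\delta)$. This is due to Sendov and Sendov \cite{SS}; see Anari \cite[Section~2]{Anari} for the attribution and an extension to real exponents. The underlying use of Descartes' rule appears earlier in \cite{BDPW,Sendov}. By the Cauchy--Riemann equations, the statement says that $|f_X(te^{i\theta})|$ decreases on the whole range $0 \leq \theta<\delta$. Doubling the range in this way is what halves the exponent.

Our Lemma~\ref{lem:ray} is this known fact, and we include its proof in full. The integral formula in Section~\ref{sec:variance} is a case of the classical representation of Pick functions (see \cite[Chapter~6]{SSV}), and we derive it as well. What we add is the observation that together they bound the variance below by a difference quotient, which can be estimated one zero at a time.

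\subsection{Sharpness of the bounds}

We use the example from \cite[Section~1.3]{MS}. Let $\delta = \pi/k$, where $k$ is a positive integer dividing $n$, and let $X/k$ be binomial with $n/k$ trials and success probability $(1+R^k)^{-1}$. Then $f_X$ is a multiple of $(z^k+R^k)^{n/k}$, so the hypotheses of Theorem~\ref{thm:main} hold, while
\[ \Var(X) = \frac{kR^k}{(1+R^k)^2}\,n \leq \pi\delta^{-1}R^{-\pi/\delta}n. \]
For these $\delta$ and all $R \geq 2$, Theorem~\ref{thm:main} is thus sharp to within a factor of $10/3$. If moreover $n \geq kR^k$, then Chebyshev's inequality for $X/k$ gives an atom of mass at least a constant times $\delta^{-1/2}R^{\pi/(2\delta)}n^{-1/2}$, which matches Corollary~\ref{cor:LO}. This closes the gap in the exponent left open in \cite{MS}. The case $k=R=1$ shows that the constant $1/4$ cannot be increased. We do not claim that the exponent is optimal when $\pi/\delta$ is not an integer.

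\subsection{Outline of the argument}

We work throughout with the function $\mu(z) = zf_X'(z)/f_X(z)$, whose derivative at $1$ is $\Var(X)$. There are three steps. In Section~\ref{sec:ray} we show that $\Im \mu \geq 0$ in the upper half of the zero-free sector. In Section~\ref{sec:variance} we deduce that $\mu'(1)$ controls the increment $\mu(r)-\mu(1/r)$ for every $r>1$. In Section~\ref{sec:zeros} we check that, once $r>R$, each of the $n$ zeros contributes a definite positive amount to this increment. Section~\ref{sec:proof} combines the two estimates.

\section{Definitions and first properties}\label{sec:defs}

From now on $X$, $\delta$ and $R$ are as in Theorem~\ref{thm:main}, and $f = f_X$. The case $n=0$ is trivial, so we assume $n \geq 1$. Arguments of zeros are taken in $(-\pi,\pi]$, and hence $\delta \leq \pi$. Fix $\theta \in (0,\delta)$. Then $f$ has no zeros in the closed sector
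\[ S := \{ te^{i\phi} : t \geq 0,\ |\phi| \leq \theta \}. \]
Define
\begin{equation}\label{eq:mu}
\mu(z) := \frac{zf'(z)}{f(z)} = \sum_{\zeta} \frac{z}{z-\zeta},
\end{equation}
where the sum runs over the $n$ zeros of $f$, with multiplicity. This rational function has no poles in $S$ and tends to $n$ at infinity, so it is bounded on $S$. It satisfies $\mu(\bar z) = \overline{\mu(z)}$ and, as $f(1)=1$,
\begin{equation}\label{eq:var}
\mu'(1) = f''(1)+f'(1)-f'(1)^2 = \Var(X).
\end{equation}

\section{The argument of $f$ along a ray}\label{sec:ray}

In this section we prove the lemma of Sendov and Sendov discussed in Section~\ref{subsec:earlier}. Recall Descartes' rule of signs: a non-zero real polynomial has no more positive zeros than there are sign changes in its sequence of non-zero coefficients.

\begin{lemma}\label{lem:ray}
For all $t>0$ we have $\Im \mu(te^{i\theta}) \geq 0$.
\end{lemma}

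\begin{proof}
Since $S$ is simply connected and contains no zeros, $f$ has a continuous argument on $S$ that vanishes on $[0,\infty)$. Let $A(t)$ be its value at $te^{i\theta}$. Then $A(0)=0$. Following the arc from $t$ to $te^{i\theta}$ and using $f(z)/z^n \to p_n$, we see that $A(t) \to n\theta>0$ as $t \to \infty$. Since $tA'(t) = \Im \mu(te^{i\theta})$, we must show that $A$ is increasing, and for this it suffices that $A$ is injective on $(0,\infty)$.

Fix $\alpha \in \R$ and let $N$ be the number of points of $\alpha+\pi\Z$ in $(0,n\theta)$. Consider the real polynomial
\[ q(t) := \sum_{j=0}^n p_j \sin(j\theta-\alpha)\,t^j = |f(te^{i\theta})| \sin\big(A(t)-\alpha\big) \qquad (t \geq 0), \]
which is non-zero because $A$ is continuous and not constant. As $p_j \geq 0$ and $s \mapsto \sin(s-\alpha)$ has $N$ zeros in $(0,n\theta)$, the coefficients of $q$ change sign at most $N$ times. By Descartes' rule, there are at most $N$ points $t>0$ with $A(t) \in \alpha+\pi\Z$. But the intermediate value theorem already supplies $N$ such points, at which $A$ takes $N$ different values. So there are no others, and $A$ takes the value $\alpha$ at most once on $(0,\infty)$.
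\end{proof}

\section{From increments of $\mu$ to the variance}\label{sec:variance}

We now turn Lemma~\ref{lem:ray} into a lower bound for $\Var(X)$. Put $\kappa := \pi/\theta$.

\begin{lemma}\label{lem:secant}
For all $r>1$ we have
\[ \Var(X) \geq \kappa\,\frac{\mu(r)-\mu(1/r)}{r^{\kappa}-r^{-\kappa}}. \]
\end{lemma}

\begin{proof}
The function $m(w) := \mu(w^{1/\kappa})$, defined with the principal branch, is bounded and holomorphic on $\C \setminus (-\infty,0]$. It extends continuously to the upper and lower edges of the cut, where its values at $-t$ are the conjugate numbers $\mu(t^{1/\kappa}e^{\pm i\theta})$. For $a>1$, integrate
\[ \frac{m(w)}{(w-a)(w-1/a)} \]
over a keyhole contour around the cut. The contributions of the small and large circles tend to zero, since $m$ is bounded, and the residue theorem gives
\[ \frac{m(a)-m(1/a)}{a-1/a} = \frac1\pi \int_0^\infty \frac{\Im \mu(t^{1/\kappa}e^{i\theta})}{t^2+(a+1/a)t+1}\,dt. \]
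The numerator in the integral is non-negative by Lemma~\ref{lem:ray}, and the denominator increases with $a>1$. Hence the left-hand side is at most its limit as $a \downarrow 1$, which by \eqref{eq:var} is $m'(1) = \Var(X)/\kappa$. Now take $a = r^{\kappa}$.
\end{proof}

\section{A calculation with the zeros}\label{sec:zeros}

It remains to bound the increment from below. This is where the annulus enters.

\begin{lemma}\label{lem:increment}
For all $r>R$ we have
\[ \mu(r)-\mu(1/r) \geq \frac n2 \cdot \frac{r^2-1}{r^2+1}. \]
\end{lemma}

\begin{proof}
The left-hand side is real, so by \eqref{eq:mu} it equals
\[ \sum_{\zeta} \Re\left( \frac{1}{1-\zeta/r} + \frac{1}{1-1/(r\zeta)} - 1 \right). \]
For $|w|<1$ we have
\[ \Re \frac{1}{1-w} = \frac12 + \frac{1-|w|^2}{2|1-w|^2} \geq \frac12 + \frac{1-|w|^2}{2(1+|w|)^2} = \frac{1}{1+|w|}. \]
Given a zero $\zeta$, the numbers $x := |\zeta|/r$ and $y := 1/(r|\zeta|)$ lie in $(0,1)$ and have product $r^{-2}$. The term belonging to $\zeta$ is therefore at least
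\[ \frac{1}{1+x}+\frac{1}{1+y}-1 = \frac{1-xy}{(1+x)(1+y)} \geq \frac{1-xy}{2(1+xy)} = \frac12 \cdot \frac{r^2-1}{r^2+1}, \]
where the inequality holds because $(1-x)(1-y) \geq 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The last two lemmas give the following more precise statement.

\begin{theorem}\label{thm:sharper}
Under the hypotheses of Theorem~\ref{thm:main}, put $k = \pi/\delta$ and $L = \log R$. Then
\[ \Var(X) \geq \frac n4 \cdot \frac{k\tanh L}{\sinh (kL)}, \]
where the last fraction is read as $1$ if $L=0$.
\end{theorem}

\begin{proof}
For $\theta \in (0,\delta)$ and $r>R$, Lemmas~\ref{lem:secant} and~\ref{lem:increment} give
\[ \Var(X) \geq \frac{\kappa}{r^{\kappa}-r^{-\kappa}} \cdot \frac n2 \cdot \frac{r^2-1}{r^2+1} = \frac n4 \cdot \frac{\kappa \tanh(\log r)}{\sinh(\kappa \log r)}. \]
Let $\theta \uparrow \delta$ and then $r \downarrow R$.
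\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $k \geq 1$ and $\tanh$ is concave on $[0,\infty)$, we have $k\tanh L \geq \tanh(kL)$. So Theorem~\ref{thm:sharper} gives
\[ \Var(X) \geq \frac{n}{4\cosh(kL)} \geq \frac14 R^{-k}n. \]
If $R \geq 2$, we use instead $\tanh L \geq 3/5$ and $\sinh(kL) \leq R^k/2$, and obtain $\Var(X) \geq \frac{3}{10}kR^{-k}n$.
\end{proof}

As $R \geq 1$, Theorem~\ref{thm:main} contains \eqref{eq:MS} with $c=1/4$. It also contains the refinement in \cite[Section~7]{MS}. Indeed, if $\eps>0$ and $R \geq 1+\eps$, then Bernoulli's inequality gives $R^{\pi/\delta} \geq 1+\pi\eps/\delta \geq \max\{\eps,\delta\}/\delta$, and therefore
\[ \Var(X) \geq \tfrac14 \max\{\eps,\delta\}\,\delta^{-1}R^{-2\pi/\delta}n. \]

\end{document}
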